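\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}^*}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Existence and Consistency of the MLE\\ in the Bradley-Terry-Luce Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bong and Rinaldo bounded the error of the maximum likelihood estimator (MLE) in the Bradley-Terry-Luce model for any comparison graph and any dynamic range, assuming only that the Fisher information has a large enough spectral gap. Their proof restores strong convexity by means of a proxy function, and their bound applies to the proxy of the error. We give a short proof that needs neither strong convexity nor a proxy. It pairs the likelihood equations with one test vector, an exponential of the error truncated at its median, and then applies the inequalities of Hoeffding and Chebyshev. The conclusion is stronger: with $d$ items and $n$ comparisons, the error itself has squared Fisher norm at most $256\,d/n$. A brief supplementary argument weakens the assumption to the order of the threshold for existence of the MLE, which answers a question of Bong and Rinaldo.
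\end{abstract}

\section{Introduction}

The Bradley-Terry-Luce (BTL) model \citep{bt} assigns a score to each of $d$ items and lets score differences determine the outcomes of pairwise comparisons. In a large pool of items, some matches are very lopsided and many pairs never meet. Both features complicate the study of the MLE. The log-likelihood flattens far from the true scores, so the usual argument by strong convexity requires advance knowledge that the estimator is not far away.

\citet{br} overcame this obstacle in their main consistency result (their Theorem~4.1), by showing that the expected log-likelihood is curved with respect to a nonlinear proxy of the error. We work with the likelihood equations instead. They can be paired with any vector, and an exponential of the error grows fast enough to compensate for the flattening of the logistic function.

Our contributions are as follows.
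\begin{itemize}
\item In Sections~\ref{sec:exist} and~\ref{sec:cons} we derive both existence and the error bound from one deterministic condition on the score vector. This gives Theorem~\ref{thm:main}, which implies the theorem of Bong and Rinaldo with explicit constants. The complete proof is in Appendix~\ref{app:main}.
\item In Theorem~\ref{thm:log} we verify the same condition when the Fisher information has spectral gap of order only $(\log d)/n$. This result is separate from the proof of their theorem.
\end{itemize}

\paragraph{Recent Related Work.}
\citet{shah} treated general graphs for an MLE constrained to a known box. The only proof we know of the theorem of \citet{br} is the original one. Later work on general graphs has mostly concerned entrywise error, using gradient iterations started at the true scores \citep{lsr,chen,ycom} or, for bounded dynamic range and an unnormalized spectral gap $\omega(\log^2 d)$, a surrogate likelihood \citep{hlx}. Closest to us in method are \citet{ym}, whose entrywise guarantees use an energy bound for truncations derived from the increment of the logistic function.

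Several of our ingredients are borrowed. From \citet{br} we keep the splitting of the noise into a linear and a quadratic term, the latter absorbed by the sup norm of the score. Testing an equation against a nonlinear function of its solution is standard for elliptic equations \citep{moser}. Truncation at a median, together with inequality~\eqref{eq:poincare}, is familiar from Cheeger-type arguments \citep{chung} and is applied to BTL comparison graphs by \citet{hlx}. Inequality~\eqref{eq:increment} is a form of the self-concordance of the logistic loss \citep{bach}. What we add is a test vector that yields the Fisher-norm bound in one step, with no iteration or entrywise estimate.

\paragraph{Notation.}
For a positive semidefinite matrix $A$, we write $A^+$ for its pseudo-inverse, $\lambda_1(A)\le\dots\le\lambda_d(A)$ for its eigenvalues, and $\norm{u}_A^2=u^\top Au$. Scalar functions act on vectors coordinatewise; in particular $u^2=(u_i^2)_i$ and $u_+=(\max\{u_i,0\})_i$. The indicator vector of $S\subseteq[d]$ is $\one_S$, and $\one=\one_{[d]}$.

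\section{The BTL Model and Its Fisher Information}

Let $d\ge2$ and let $w^*\in\R^d$ satisfy $\one^\top w^*=0$. The $k$-th of $n$ comparisons involves a fixed pair of distinct items $i_k,j_k$. Put $x_k=e_{i_k}-e_{j_k}$ and let $Y_k$ be the indicator that $i_k$ wins. The $Y_k$ are independent with means $p_k=\psi(x_k^\top w^*)$, where $\psi(s)=1/(1+e^{-s})$. The MLE $\hat w$ maximizes
\[
l(w)=\frac1n\sum_k\Big\{Y_k\,x_k^\top w-\log\big(1+e^{x_k^\top w}\big)\Big\}
\quad\text{subject to}\quad \one^\top w=0,
\]
and its error is $\Delta=\hat w-w^*$. The order in which the two items of a comparison are listed does not matter.

Set $\xi_k=Y_k-p_k$ and $a_k=\Var\xi_k=p_k(1-p_k)$. The normalized Laplacian and the Fisher information are
\[
L=\frac1n\sum_k x_kx_k^\top,\qquad \I=\frac1n\sum_k a_kx_kx_k^\top .
\]
The maximum degree $v_{\max}$ is the largest number of comparisons in which one item takes part. It is convenient to drop the normalization and write
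\[
F=n\I,\qquad \lambda=\lambda_2(F),\qquad g=n\nabla l(w^*)=\sum_k\xi_kx_k .
\]
We assume $\lambda>0$ throughout, so the kernel of $F$ is spanned by $\one$.

We use three elementary facts. First, $\norm{u}_F^2=\sum_ka_k(u_{i_k}-u_{j_k})^2$, so applying a $C$-Lipschitz function to $u$ multiplies $\norm u_F$ by at most $C$. Second, $g^\top\one=0$, so $g^\top u\le\norm g_{F^+}\norm u_F$ for all $u$. Third, let $\U$ be the set of nonnegative vectors with at most $d/2$ nonzero coordinates. For $u\in\U$, Cauchy--Schwarz gives $(\one^\top u)^2\le\frac d2\norm u_2^2$, and hence
\begin{equation}\label{eq:poincare}
\norm u_F^2\ge\lambda\Big(\norm u_2^2-\frac{(\one^\top u)^2}{d}\Big)\ge\frac\lambda2\norm u_2^2 .
\end{equation}

\section{Existence of the MLE from a Condition on the Score}\label{sec:exist}

The classical criterion for the existence and uniqueness of the MLE is the following.

\begin{condition}[\citealp{zermelo,ford}]\label{cond:ford}
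For every nonempty proper subset $S$ of the items, some item outside $S$ has beaten an item in $S$.
\end{condition}

We will use a stronger requirement, which also controls the error.

\begin{condition}\label{cond:score}
For every $u\in\U$, we have $|g^\top u^2|\le\frac12\norm u_F^2$.
\end{condition}

By~\eqref{eq:poincare} and the bound $|g^\top u^2|\le\norm g_\infty\norm u_2^2$,
\begin{equation}\label{eq:sup}
\norm g_\infty\le\lambda/4\quad\Longrightarrow\quad\text{Condition~\ref{cond:score}}.
\end{equation}
Applying Condition~\ref{cond:score} to indicator vectors gives existence; see Appendix~\ref{app:exist}.

\begin{proposition}\label{prop:exist}
Under Condition~\ref{cond:score}, the MLE exists and is unique.
\end{proposition}

\section{Consistency of the MLE without a Proxy Function}\label{sec:cons}

The core of the argument is deterministic. It says that the error is at most a constant times the size of its linearization $F^+g$.

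\begin{proposition}\label{prop:det}
Under Condition~\ref{cond:score}, $\norm\Delta_F\le8\norm g_{F^+}$.
\end{proposition}

The idea is as follows. Let $m$ be a median of $\Delta$ and put $r=\exp((\Delta-m\one)_+)$. Pairing the likelihood equations with $r^2$ gives $\norm r_F^2\le g^\top r^2$, however large $\Delta$ may be. Condition~\ref{cond:score} then absorbs the quadratic part of the right-hand side. Appendix~\ref{app:det} has the details. Two standard tail bounds for $g$, given in Appendix~\ref{app:thm}, lead to our main result.

\begin{theorem}\label{thm:main}
Suppose that $\lambda_2(\I)\ge6\sqrt{v_{\max}\log d}\,/n$. Then, with probability at least $1-1/d$, the MLE exists, is unique, and satisfies
\begin{equation}\label{eq:main}
\norm\Delta_{\I}^2\le256\,\frac dn,\qquad
\norm\Delta_2^2\le\frac{256}{\lambda_2(\I)}\,\frac dn .
\end{equation}
\end{theorem}

Theorem~4.1 of \citet{br} is phrased in terms of the proxy function $h(s)=\sgn(s)(\sqrt{|s|+1}-1)$ and the parameter $\kappa=\lambda_d(L^{1/2}\mathcal I^{*+}L^{1/2})$. It follows because $h$ is Lipschitz and $\kappa\ge4$; see Appendix~\ref{app:cor}.

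\begin{corollary}[The theorem of Bong and Rinaldo]\label{cor:br}
Suppose that $\lambda_2(\I)\ge c_0\sqrt{v_{\max}\log d}\,/n$, with $c_0=6$, and let $c_1=16$. Then the MLE exists with probability at least $1-1/d$. For every $t\ge1$, with probability at least $1-e^{-t}-1/d$,
\begin{equation}\label{eq:br}
\norm{h(\Delta)}_{\I}^2\le c_1\kappa\,\frac{td}{n},\qquad
\norm{h(\Delta)}_2^2\le c_1\frac{\kappa}{\lambda_2(\I)}\,\frac{td}{n}.
\end{equation}
More generally, for any $t_0>0$ this holds for all $t\ge t_0$ with $c_1=16/t_0$.
\end{corollary}

The original statement allows every $t>0$ with a single universal $c_1$. Read literally, that is false: Appendix~\ref{app:t} shows that $c_1\ge1/(16t)$ is necessary. The corollary therefore covers the whole range in which the statement can hold, up to the value of the constant.

Bong and Rinaldo also asked whether the gap can be closed between their assumption and the condition $\lambda_2(\I)\ge2(\log d)/n$ of their separate existence result (their Theorem~3.2). Up to the constant, it can. The proof, in Appendix~\ref{app:log}, only replaces~\eqref{eq:sup} by a finer verification of Condition~\ref{cond:score}.

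\begin{theorem}\label{thm:log}
The conclusion of Theorem~\ref{thm:main} also holds if $\lambda_2(\I)\ge608(\log d)/n$.
\end{theorem}

\subsection{Comparison to Existing Results}

\noindent\textbf{The original proof.}
\citet{br} expand the expected log-likelihood, bound a function of two variables from below by a function of one variable, and compare the latter with $h^2$. They then need a further lemma because $h(\Delta)$ is not centered, and they finish with the Hanson--Wright inequality. Here the curvature estimates are replaced by the two lines~\eqref{eq:increment} and~\eqref{eq:energy}, the centering lemma is unnecessary, and a variance computation replaces Hanson--Wright.

\medskip\noindent\textbf{The error bounds.}
The bounds~\eqref{eq:main} contain neither $\kappa$ nor $t$, and they apply to $\Delta$ itself. This matters when errors are large, since $h(s)^2$ grows only linearly in $|s|$. The order $d/n$ is the right one, because in the classical fixed-$d$ limit $n\norm\Delta_{\I}^2$ is asymptotically $\chi^2_{d-1}$.

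\medskip\noindent\textbf{The star graph.}
Take $d\ge3$ and $w^*=0$, and compare a hub $T$ times with each other item. Then $\lambda=T/4$ and $v_{\max}=T(d-1)$. Theorem~\ref{thm:main} requires $T$ of order $d\log d$, while Theorem~\ref{thm:log} requires only order $\log d$. The latter order cannot be improved. Condition~\ref{cond:ford} holds with probability $(1-2^{1-T})^{d-1}$, which tends to zero if $T\le\frac12\log_2d$.

\section{Discussion}

The passage from the score vector to the error uses only one property of the model, the increment bound~\eqref{eq:increment}. Its constant is the Fisher weight $a_k$, which explains why the dynamic range never appears. We have not optimized the constants. In particular, we do not know whether a bound of order $d/n$ holds with the constant $608$ of Theorem~\ref{thm:log} lowered to $2$.

\appendix

\section{Proofs}\label{app:main}

\subsection{Proof of Proposition~\ref{prop:exist}}\label{app:exist}

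By the theorem of Zermelo and Ford, it suffices to check Condition~\ref{cond:ford}. Suppose that a nonempty proper set $S$ wins all its comparisons with $S^c$. List each such comparison with $i_k\in S$. Then $\xi_k=1-p_k\ge a_k$ for each of them, so
\[
|g^\top\one_S|\ge\norm{\one_S}_F^2>0 .
\]
Neither side changes when $S$ is replaced by $S^c$. One of $\one_S$ and $\one_{S^c}$ lies in $\U$, and it equals its own square. This contradicts Condition~\ref{cond:score}.\qed

\subsection{Proof of Proposition~\ref{prop:det}}\label{app:det}

Since $l$ is invariant under adding constants to $w$, we have $\nabla l(\hat w)=0$. With $\hat p_k=\psi(x_k^\top\hat w)$, this reads
\[
g=\sum_k(\hat p_k-p_k)\,x_k .
\]
List each comparison so that $\delta_k:=\Delta_{i_k}-\Delta_{j_k}\ge0$. Then $\hat p_k\ge p_k$, and the formula for $\psi$ gives
\begin{equation}\label{eq:increment}
\hat p_k-p_k=\hat p_k(1-p_k)(1-e^{-\delta_k})\ge a_k(1-e^{-\delta_k}).
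\end{equation}
Choose $m$ such that at most $d/2$ coordinates of $\Delta$ lie above $m$ and at most $d/2$ lie below it. Put $r=\exp((\Delta-m\one)_+)$. As $s\mapsto s_+$ is nondecreasing and $1$-Lipschitz, $e^{-\delta_k}\le r_{j_k}/r_{i_k}\le1$. Therefore
\begin{equation}\label{eq:energy}
g^\top r^2\ge\sum_ka_k\Big(1-\frac{r_{j_k}}{r_{i_k}}\Big)\big(r_{i_k}^2-r_{j_k}^2\big)
\ge\sum_ka_k(r_{i_k}-r_{j_k})^2=\norm r_F^2 .
\end{equation}
The vector $u=r-\one$ lies in $\U$, and $r^2=\one+2u+u^2$. By~\eqref{eq:energy} and Condition~\ref{cond:score},
\[
\norm u_F^2\le2g^\top u+g^\top u^2\le2\norm g_{F^+}\norm u_F+\tfrac12\norm u_F^2 ,
\]
so $\norm u_F\le4\norm g_{F^+}$. Since $(\Delta-m\one)_+=\log(\one+u)$ and $s\mapsto\log(1+s)$ is $1$-Lipschitz on $[0,\infty)$,
\[
\norm{(\Delta-m\one)_+}_F\le4\norm g_{F^+}.
\]
Replacing $w^*$ by $-w^*$ and every $Y_k$ by $1-Y_k$ changes the signs of $\Delta$ and $g$, and preserves $F$ and Condition~\ref{cond:score}. Hence the same bound holds for $(m\one-\Delta)_+$. The triangle inequality gives $\norm\Delta_F=\norm{\Delta-m\one}_F\le8\norm g_{F^+}$.\qed

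\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

The assumption is $\lambda\ge6\sqrt{v_{\max}\log d}$; in particular $\lambda\ge1$. Each $g_i$ is a sum of at most $v_{\max}$ independent centered variables, each ranging over an interval of length one. Hoeffding's inequality \citep{blm} states that $\Pr[|g_i|>s]\le2e^{-2s^2/v_{\max}}$. Thus
\[
\Pr\big[\norm g_\infty>\lambda/4\big]\le2d\,e^{-\lambda^2/(8v_{\max})}\le2d^{-3}\le\frac1{2d}.
\]

Next put $G_{kk'}=x_k^\top F^+x_{k'}$. From $F=\sum_ka_kx_kx_k^\top$ and $\norm{x_k}_2^2=2$ we get
\begin{equation}\label{eq:G}
\sum_ka_kG_{kk}=\tr(F^+F)=d-1,\qquad \sum_{k'}a_{k'}G_{kk'}^2=G_{kk}\le\frac2\lambda .
\end{equation}
So $\norm g_{F^+}^2=\sum_{k,k'}G_{kk'}\xi_k\xi_{k'}$ has mean $d-1$. The products $\xi_k\xi_{k'}$ with $k\le k'$ are pairwise uncorrelated, and $\E\xi_k^4\le a_k$. Hence
\[
\Var\norm g_{F^+}^2\le\sum_ka_kG_{kk}^2+2\sum_{k,k'}a_ka_{k'}G_{kk'}^2\le\Big(\frac2\lambda+2\Big)(d-1)\le4d ,
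\]
and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\big[\norm g_{F^+}^2>4d\big]\le\frac{4d}{(3d)^2}\le\frac1{2d}.
\end{equation}

Outside these two events, \eqref{eq:sup} and Propositions~\ref{prop:exist} and~\ref{prop:det} show that the MLE exists, is unique, and satisfies $\norm\Delta_F^2\le256d$. Finally $\one^\top\Delta=0$, so $\lambda\norm\Delta_2^2\le\norm\Delta_F^2$.\qed

\subsection{Proof of Corollary~\ref{cor:br}}\label{app:cor}

The function $h$ is $\frac12$-Lipschitz and $h(0)=0$. So $\norm{h(\Delta)}_{\I}^2\le\frac14\norm\Delta_{\I}^2$ and $\norm{h(\Delta)}_2^2\le\frac14\norm\Delta_2^2$. Also $a_k\le\frac14$ gives $\I\preceq L/4$, and these two matrices have the same kernel, so $\kappa\ge4$. Thus~\eqref{eq:main} implies~\eqref{eq:br} whenever $c_1t\ge16$.\qed

\section{Supplementary Results}

\subsection{Proof of Theorem~\ref{thm:log}}\label{app:log}

Now $\lambda\ge608\log d\ge1$, so~\eqref{eq:G} and~\eqref{eq:cheb} still apply. It suffices to show that Condition~\ref{cond:score} fails with probability at most $1/(2d)$. We write $g$ as the divergence of a flow, a device used for Schr\"odinger operators by \citet{mv}. Let $z_k=x_k^\top F^+g=\sum_{k'}G_{kk'}\xi_{k'}$. Then $g=FF^+g=\sum_ka_kz_kx_k$.

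By~\eqref{eq:G}, $z_k/\sqrt{G_{kk}}$ has variance one. Its summands are independent, centered, and bounded in absolute value by $b=\sqrt{2/\lambda}$, because $G_{kk'}^2\le G_{kk}G_{k'k'}$. Bernstein's inequality \citep{blm} states that such a sum exceeds $s$ in absolute value with probability at most $2\exp(-s^2/(2+2bs/3))$. For $s^2=\lambda/72$ this bound is $2e^{-\lambda/152}\le2d^{-4}$. Since $|z_k|$ and $G_{kk}$ depend only on the pair $\{i_k,j_k\}$, a union bound over pairs shows that, with probability at least $1-d^{-2}\ge1-1/(2d)$,
\begin{equation}\label{eq:z}
z_k^2\le\frac{\lambda G_{kk}}{72}\le\frac1{36}\qquad\text{for all }k.
\end{equation}

We also need a version of the resistance identity of \citet{foster}. For $S\subseteq[d]$, let $F_S$ be the sum of $a_kx_kx_k^\top$ over the comparisons within $S$. Then $0\preceq F_S\preceq F$ and $F_S$ has rank at most $|S|$, so
\[
\sum_{k:\,i_k,j_k\in S}a_kG_{kk}=\tr(F^+F_S)\le|S| .
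\]
Fix $u\in\U$ and put $\mu_k=\min\{u_{i_k},u_{j_k}\}$. Taking $S=\{i:u_i^2>s\}$, integrating over $s>0$, and using~\eqref{eq:poincare}, we obtain
\begin{equation}\label{eq:foster}
\sum_ka_kG_{kk}\mu_k^2\le\norm u_2^2\le\frac2\lambda\norm u_F^2 .
\end{equation}
Since $|x_k^\top u^2|=(x_k^\top u)^2+2\mu_k|x_k^\top u|$, Cauchy--Schwarz together with~\eqref{eq:z} and~\eqref{eq:foster} gives
\[
|g^\top u^2|\le\sum_ka_k|z_k|\,|x_k^\top u^2|
\le\frac16\norm u_F^2+2\norm u_F\Big(\sum_ka_kz_k^2\mu_k^2\Big)^{1/2}
\le\Big(\frac16+\frac13\Big)\norm u_F^2 .
\]
This is Condition~\ref{cond:score}.\qed

\subsection{The Range of $t$ in Corollary~\ref{cor:br}}\label{app:t}

Fix $c_0,c_1,t>0$ with $16c_1t<1$. Take $w^*=0$ and compare every pair $T$ times. Then $\kappa=4$, $\lambda=Td/4$ and $v_{\max}=T(d-1)$, so the spectral assumption holds for all large $T$. Fix $d$ and let $T\to\infty$. Classical asymptotic normality of the MLE and $h'(0)=\frac12$ show that $n\norm{h(\Delta)}_{\I}^2$ converges in law to $\frac14\chi_{d-1}^2$. The probability of the first bound in~\eqref{eq:br} therefore tends to $\Pr[\chi^2_{d-1}\le16c_1td]$. By the law of large numbers this limit tends to zero as $d\to\infty$, whereas $1-e^{-t}-1/d$ tends to $1-e^{-t}>0$. So the first bound in~\eqref{eq:br} cannot hold with the stated probability for all designs unless $c_1\ge1/(16t)$.

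\end{document}
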